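\documentclass[preprint,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Optimal fidelity in the quantum teleportation of coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a two-mode squeezed vacuum of parameter $q$, the standard teleportation protocol transfers an unknown coherent state with a fidelity of $(1+q)/2$. However, the same entanglement could be used in many other ways. In this article, the transfer operators of arbitrary local protocols are analyzed, and the highest possible fidelity is derived for every pure entangled resource and every success probability. For the squeezed vacuum, no deterministic protocol exceeds $(1+q)/2$, and no collective protocol on $N$ modes exceeds the $N$th power of this value. Postselection reduces the error only as the inverse logarithm of the success probability. The method also proves Namiki's conjecture on Schmidt number benchmarks. The optimality of the standard protocol is shown to depend on complete ignorance of the input: for every Gaussian input distribution of finite width, a deterministic non-Gaussian protocol outperforms it, even when its gain is optimized.
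\end{abstract}

\maketitle

\section{Introduction}

In quantum teleportation, a sender measures an input system A together with a reference system R, and a receiver uses the result to rebuild the input from a system B entangled with R \cite{Ben93}. For light fields, the standard protocol consists of a measurement of two quadratures and a displacement of B \cite{Vai94,Bra98}. Hofmann, Ide, Kobayashi, and Furusawa \cite{Hof00} summarized this protocol in a transfer operator and showed that its limited fidelity reflects the information which the measurement reveals about the input. Their result concerns one protocol and one resource, the two-mode squeezed vacuum. It does not decide whether a different use of the same entanglement would do better.

In finite dimensions, the optimum over all local operations and classical communication (LOCC) is well understood \cite{Hor99,Ban00}. For coherent states, it is known when no entanglement is shared \cite{Ham05}. With entanglement, the fidelity has been optimized over Gaussian operations \cite{Fiu02,Ade05,Mar08,Liu17}, over the resources of the standard protocol at a given energy \cite{Lee17}, and within particular conditional schemes \cite{Opa00,Fiu03}. Namiki \cite{Nam16} bounded the fidelity of operations with a given Schmidt number and conjectured a closed form for the bound. Gao and Adesso \cite{Gao26} recently found the best worst-case simulation of loss and amplifier channels with a maximally entangled resource of given rank. Bounds based on the rank do not restrict a squeezed vacuum, whose rank is infinite. To our knowledge, the optimum over all LOCC has not been determined for this resource.

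In the following, it is determined for every pure resource. The result, Eq.~(\ref{eq:main}), is a convex optimization over one probability distribution. It shows that the standard protocol is optimal for a squeezed vacuum, and this conclusion is then extended to collective protocols in Eq.~(\ref{eq:multi}). The same method gives the optimal balance between fidelity and information, the conjectured benchmark (\ref{eq:bench}), and the limit (\ref{eq:log}) on postselection. Finally, a protocol is constructed which outperforms the standard one for every Gaussian input distribution of finite width. The main tools taken from earlier work are Vidal's conversion theorem \cite{Vid99} and two inequalities for a single mode due to De Palma, Trevisan, and Giovannetti \cite{DeP16,DeP18a,DeP18b}. Each is stated where it is used.

\section{Teleportation with arbitrary local operations}

A pure state of R and B has a Schmidt decomposition
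\begin{equation}
\ket{\Psi}=\sum_{n=0}^\infty\sqrt{p_n}\,\ket{n;n},\qquad p_0\ge p_1\ge\dots .
\end{equation}
By local operations, the Schmidt vectors can be taken to be photon number states. The two-mode squeezed vacuum has $p_n=(1-q^2)q^{2n}$ with $0<q<1$.

If the standard protocol is run on such a state with probabilities $r_n$, a measurement result $\beta$ corresponds to the transfer operator \cite{Hof00,Fiu03}
\begin{equation}
\label{eq:standard}
\hat T(\beta)=\frac{1}{\sqrt\pi}\sum_n\sqrt{r_n}\,\hat D(\beta)\ket n\bra n\hat D(-\beta),
\end{equation}
where $\hat D$ is the displacement operator. Every coherent state $\ket\alpha$ is then transferred with the same fidelity,
\begin{equation}
\label{eq:f}
f(r)=\int d^2\beta\,|\bra\alpha\hat T(\beta)\ket\alpha|^2=\sum_{m,n}M_{mn}\sqrt{r_mr_n},
\qquad M_{mn}=\frac{1}{2^{m+n+1}}\binom{m+n}{n}.
\end{equation}
The matrix $M$ is the Gram matrix of the functions $e^{-x}x^n/n!$ on $x>0$, and its rows sum to one. Therefore $0\le M\le1$, and $f$ is continuous in the $\ell^1$ norm. It is also concave, since each term is.

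A general protocol may include ancillas, arbitrary measurements, two-way communication, and the rejection of some results. Discarded systems can be regarded as measured. Each accepted record $i$ is then described by a vector $\ket{a_i}$ of A and R and an operator $\hat B_i$ from B to the output field. These satisfy
\begin{equation}
\label{eq:sep}
\sum_i\ket{a_i}\bra{a_i}\otimes\hat B_i^\dagger\hat B_i\le\hat1,
\end{equation}
and the transfer operators are $\hat T_i=(\bra{a_i}\otimes\hat B_i)\ket\Psi$. Only Eq.~(\ref{eq:sep}) will be used in the upper bounds, so they hold for all separable operations. Protocols with continuous results or unboundedly many rounds are included as limits of these, in the sense that the output converges in trace norm for every input.

The input amplitude is drawn from a Gaussian distribution of inverse width $\lambda>0$. The success probability and the fidelity are
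\begin{align}
P&=\sum_i\int d^2\alpha\,\frac\lambda\pi e^{-\lambda|\alpha|^2}\bra\alpha\hat T_i^\dagger\hat T_i\ket\alpha,\nonumber\\
F&=\frac1P\sum_i\int d^2\alpha\,\frac\lambda\pi e^{-\lambda|\alpha|^2}\,|\bra{\sqrt\eta\,\alpha}\hat T_i\ket\alpha|^2 .
\label{eq:def}
\end{align}
Both are continuous under the limits just described, as long as $P>0$. Teleportation corresponds to $\eta=1$, which is assumed everywhere except in Sec.~\ref{sec:bench}. Let $F_\lambda(\Psi,P)$ be the supremum of $F$ over all protocols with success probability $P$. The optimal fidelity for a completely unknown coherent state is
\begin{equation}
F_{\rm opt}(\Psi,P)=\lim_{\lambda\to0}F_\lambda(\Psi,P).
\end{equation}
The existence of this limit will follow from the derivation.

\section{Transfer operator properties}

The average input is the thermal state $\hat\sigma=\lambda(1+\lambda)^{-\hat n-1}$. It is convenient to absorb it into the transfer operators by defining $\hat L_i=\hat T_i\hat\sigma^{1/2}$. Since
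\begin{equation}
\hat\sigma^{1/2}\ket z=\sqrt{\frac{\lambda}{1+\lambda}}\,e^{-\lambda|\alpha|^2/2}\ket\alpha
\qquad\text{for}\quad\alpha=\frac{z}{\sqrt{1+\lambda}},
\end{equation}
Eq.~(\ref{eq:def}) becomes
\begin{equation}
\label{eq:L}
P=\sum_i\Tr\hat L_i^\dagger\hat L_i,\qquad
PF=\sum_i\int\frac{d^2z}{\pi}|\bra{gz}\hat L_i\ket z|^2,\qquad
g=\sqrt{\frac{\eta}{1+\lambda}}.
\end{equation}
Let $s_{i,0}\ge s_{i,1}\ge\dots$ be the singular values of $\hat L_i$. Every protocol then defines a nonincreasing probability distribution,
\begin{equation}
\label{eq:r}
r_n=\frac1P\sum_is_{i,n}^2 .
\end{equation}
This distribution links the resource to the fidelity.

The resource restricts its tails $t_k(r)=\sum_{n\ge k}r_n$. To see this, write $\hat L_i=\hat B_i\hat Z\hat A_i\hat\sigma^{1/2}$, where $\hat Z=\sum_n\sqrt{p_n}\ket n\bra n$ and $\bra n\hat A_i\ket m=\langle a_i|m;n\rangle$. Let $\hat L_i'$ be the same product with the first $k$ terms of $\hat Z$ removed. The difference $\hat L_i-\hat L_i'$ has rank at most $k$. Since the best approximation of rank $k$ is obtained by keeping the $k$ largest singular values, $\sum_{n\ge k}s_{i,n}^2\le\Tr\hat L_i'^\dagger\hat L_i'$. On the other hand, $\sum_i\Tr\hat L_i'^\dagger\hat L_i'$ is the expectation value of the left side of Eq.~(\ref{eq:sep}) for the input $\hat\sigma$ and the unnormalized resource $\sum_{n\ge k}\sqrt{p_n}\ket{n;n}$. It is therefore at most $t_k(p)$, and
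\begin{equation}
\label{eq:tail}
P\,t_k(r)\le t_k(p)\qquad\text{for all }k\ge0 .
\end{equation}
This is the majorization condition of entanglement theory \cite{Vid99,Jon99,Ghe08}, here applied to transfer operators. A nonnegative nondecreasing sequence $w_n$ is a positive combination of step functions, so Eq.~(\ref{eq:tail}) implies
\begin{equation}
\label{eq:weights}
P\sum_nw_nr_n\le\sum_nw_np_n .
\end{equation}

To relate $r$ to the fidelity, let $Q_X(z)=\bra z\hat X\ket z$, and let $\|Q_X\|$ be its norm in $L^2(d^2z/\pi)$. For $\hat L=\sum_ns_n\ket{u_n}\bra{v_n}$, put $|\hat L^\dagger|=\sum_ns_n\ket{u_n}\bra{u_n}$ and $|\hat L|=\sum_ns_n\ket{v_n}\bra{v_n}$. The Cauchy-Schwarz inequality, applied first to the sum over $n$ and then to the integral, gives
\begin{equation}
\label{eq:cs}
\int\frac{d^2z}{\pi}|\bra{gz}\hat L\ket z|^2
\le\int\frac{d^2z}{\pi}Q_{|L^\dagger|}(gz)\,Q_{|L|}(z)
\le\frac1g\|Q_{|L^\dagger|}\|\,\|Q_{|L|}\| .
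\end{equation}

The singular vectors can now be eliminated. For a positive operator $\hat Y$ with eigenvalues $y_0\ge y_1\ge\dots$, let $\hat Y^\downarrow=\sum_ny_n\ket n\bra n$. The main theorem of Ref.~\cite{DeP16} states that, for every phase-covariant Gaussian channel $\mathcal G$ on one mode, $\mathcal G(\hat Y^\downarrow)$ is diagonal and nonincreasing in the photon number basis and majorizes $\mathcal G(\hat Y)$. By Ky Fan's maximum principle, it follows that $\Tr\hat X\mathcal G(\hat Y)\le\Tr\hat X^\downarrow\mathcal G(\hat Y^\downarrow)$ for every positive $\hat X$ with eigenvalues $x_0\ge x_1\ge\dots$. For the channel $\mathcal G(\hat Y)=\int Q_Y(z)\ket{gz}\bra{gz}\,d^2z/\pi$, this reads
\begin{equation}
\label{eq:rearr}
\int\frac{d^2z}{\pi}Q_X(gz)\,Q_Y(z)\le\sum_{m,n}x_mK_{mn}y_n,\qquad
K_{mn}=\binom{m+n}{n}\frac{g^{2m}}{(1+g^2)^{m+n+1}} .
\end{equation}
For operators of finite rank, both sides are continuous in $g$, so the value $g=1$ needs no separate treatment. The inequality extends to positive compact operators by monotone convergence.

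At $g=1$, $K$ is equal to $M$. Each of the two norms in Eq.~(\ref{eq:cs}) is thus at most $(\sum_{m,n}M_{mn}s_ms_n)^{1/2}$. Summing over all records and using $\sum_is_{i,m}s_{i,n}\le P\sqrt{r_mr_n}$, one obtains, for $\eta=1$,
\begin{equation}
\label{eq:Ff}
F\le\sqrt{1+\lambda}\;f(r).
\end{equation}
In the limit $\lambda\to0$, no protocol can do better than the standard protocol with the same distribution $r$. A comparable reduction to the photon number basis at fixed Schmidt coefficients was used for quadrature variances by Giedke {\it et al.} \cite{Gie03}.

\section{Fidelity and information}

The derivation of Eq.~(\ref{eq:Ff}) did not use Eq.~(\ref{eq:sep}), so it applies to any measurement with operators $\hat T_i$. The numbers $s_{i,n}^2$ are the eigenvalues of $\hat L_i^\dagger\hat L_i$. This operator is determined by its $Q$ function, which is the joint probability density of the record $i$ and the rescaled input amplitude $z$. Equation (\ref{eq:Ff}) therefore bounds the fidelity in terms of the measurement statistics alone, whatever correction is applied afterwards. It extends the relation found in Ref.~\cite{Hof00} to all protocols.

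The information may be quantified by the average fidelity $G$ of an estimate $\hat\tau_i$ of the input, chosen on the basis of the record. Let $P=1$. By linearity, it suffices to consider pure estimates, and Eq.~(\ref{eq:rearr}) gives
\begin{equation}
\label{eq:G}
G=\sum_i\int\frac{d^2z}{\pi}Q_{\tau_i}(gz)\,Q_{L_i^\dagger L_i}(z)\le\sum_n\frac{r_n}{(1+g^2)^{n+1}} .
\end{equation}
As $\lambda\to0$, the bounds (\ref{eq:Ff}) and (\ref{eq:G}) converge uniformly in $r$ to $f(r)$ and $\sum_nr_n2^{-n-1}$. The operators (\ref{eq:standard}) with the estimate $\ket\beta$ attain both values at once. For every weight $0\le a\le1$, the optimum over all measurements is therefore
\begin{equation}
\lim_{\lambda\to0}\sup\,[aF+(1-a)G]=\sup_r\Big[af(r)+(1-a)\sum_n\frac{r_n}{2^{n+1}}\Big].
\end{equation}
Mi\v{s}ta \cite{Mis06} studied this balance for displacement-covariant measurements and found numerical evidence that the optimum has the form (\ref{eq:standard}). The argument above proves that this form is sufficient, without assuming covariance.

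\section{Optimal use of the entanglement}

Equations (\ref{eq:tail}) and (\ref{eq:Ff}) show that $F_\lambda\le\sqrt{1+\lambda}\,\Phi$, where $\Phi$ is the largest value of $f(r)$ among the nonincreasing distributions satisfying Eq.~(\ref{eq:tail}). These distributions form a compact set in $\ell^1$, since their tails are uniformly small. The maximum therefore exists and is upper semicontinuous in $P$, so the bound also holds for limits of protocols.

Conversely, $\Phi$ can be approached by converting the resource before the input is touched. Vidal's theorem \cite{Vid99} states that a pure state with finitely many Schmidt probabilities $p'$ can be converted by LOCC into one with probabilities $r'$ with a success probability of $\min_kt_k(p')/t_k(r')$, where $k$ runs over the nonzero tails of $r'$. Take an optimal $r$, and form $r'$ by moving all the weight at $n\ge n_1$ to $n=0$. Then $r'$ satisfies Eq.~(\ref{eq:tail}), and $f(r')\to\Phi$ as $n_1\to\infty$. Projecting $\ket\Psi$ onto its first $n_2$ Schmidt vectors and converting the result into $r'$ succeeds with probability
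\begin{equation}
\min_k\frac{t_k(p)-t_{n_2}(p)}{t_k(r')},
\end{equation}
whose limit for $n_2\to\infty$ is at least $P$. Any excess is removed by rejecting runs at random, and a vanishing deficit is filled by accepting failed runs. The standard protocol then gives a fidelity of at least $f(r')$, up to an arbitrarily small error, for every input amplitude.

It follows that $\Phi\le F_\lambda\le\sqrt{1+\lambda}\,\Phi$ for all $\lambda>0$. For every pure resource and every $0<P\le1$, the optimal fidelity is thus
\begin{equation}
\label{eq:main}
\boxed{\;F_{\rm opt}(\Psi,P)=\max_r\Big\{\sum_{m,n}\binom{m+n}{n}\frac{\sqrt{r_mr_n}}{2^{m+n+1}}\;:\;
P\sum_{n\ge k}r_n\le\sum_{n\ge k}p_n\ \text{ for all }k\Big\},\;}
\end{equation}
where $r$ runs over the nonincreasing probability distributions. Since the construction works uniformly in $\alpha$, this is also the best fidelity that can be guaranteed for all coherent states at once. For a pair of qubits, for example, the result is
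\begin{equation}
F_{\rm opt}=\frac12-\frac{r_1}{4}+\frac12\sqrt{r_1(1-r_1)},\qquad
r_1=\min\Big\{\frac{p_1}{P},\frac{5-\sqrt5}{10}\Big\}.
\end{equation}

For the squeezed vacuum and $P=1$, the maximum can also be found explicitly. The binomial series gives
\begin{equation}
\label{eq:Mq}
\sum_mM_{nm}q^m=(2-q)^{-n-1}.
\end{equation}
Inserting $2\sqrt{r_mr_n}\le r_nq^{m-n}+r_mq^{n-m}$ into Eq.~(\ref{eq:f}) then yields
\begin{equation}
f(r)\le\sum_nw_nr_n,\qquad w_n=\frac{1}{2-q}\,[q(2-q)]^{-n}.
\end{equation}
These weights increase with $n$, because $q(2-q)<1$. By Eq.~(\ref{eq:weights}), $f(r)\le\sum_nw_np_n=(1+q)/2$, with equality for $r=p$. Hence
\begin{equation}
\label{eq:bk}
F_{\rm opt}=\frac{1+q}{2},
\end{equation}
and the standard protocol is optimal among all deterministic protocols, Gaussian or not.

This result extends to all entangled symmetric two-mode Gaussian states, such as a squeezed vacuum with equal loss and thermal noise in both arms. Local Gaussian unitaries bring such a state into a form in which the four quadratures $\hat x_R\pm\hat x_B$ and $\hat y_R\pm\hat y_B$ are uncorrelated, and in which $\hat x_R-\hat x_B$ and $\hat y_R+\hat y_B$ both have $\nu<1$ times the vacuum variance \cite{Gie03}. By the uncertainty relation, the other two have at least $1/\nu$ times the vacuum variance. The state is therefore a mixture of locally displaced squeezed vacua with $q=(1-\nu)/(1+\nu)$. Since the fidelity of a deterministic protocol is linear in the resource, its limit is at most $1/(1+\nu)$. The standard protocol attains this value, which was known to be the optimum among Gaussian protocols \cite{Ade05,Mar08}.

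\section{Collective teleportation of several modes}

Suppose that $N$ independent coherent states are teleported with $N$ copies of the squeezed vacuum, and that $F$ is the fidelity of the entire output. The resource can now be processed collectively, for instance by entanglement concentration. Equations (\ref{eq:L})--(\ref{eq:cs}) remain valid with $z\in\mathbb C^N$ and with $g^{-N}$ in place of $1/g$. However, the theorem of Ref.~\cite{DeP16} fails for more than one mode \cite{DeP18b}, so a different argument is required.

Let $\|\hat X\|_\mu=(\Tr|\hat X|^\mu)^{1/\mu}$. For a positive operator on one mode and $1\le\mu\le2$, De Palma \cite{DeP18b}, building on Ref.~\cite{DeP18a}, proved that
\begin{equation}
\label{eq:norm}
\|Q_X\|\le C\|\hat X\|_\mu,\qquad
C=\sup_{0\le x<1}\frac{(1-x^\mu)^{1/\mu}}{\sqrt{2(1-x)}} .
\end{equation}
The exponent can be matched to the resource by choosing
\begin{equation}
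\label{eq:mu}
\mu=1+\frac{\ln(2-q)}{\ln(1/q)},
\end{equation}
which lies strictly between $1$ and $2$. The derivative of the function in Eq.~(\ref{eq:norm}) has the sign of $1-x^{\mu-1}(2-x)$. The logarithm of $x^{\mu-1}(2-x)$ is strictly concave and vanishes at $x=q$ and at $x=1$. The supremum is therefore attained at $x=q$, and
\begin{equation}
\label{eq:C}
C^2=\frac{(1-q^\mu)^{2/\mu}}{2(1-q)} .
\end{equation}

Equation (\ref{eq:norm}) can be extended to $N$ modes by the method that King \cite{Kin03} used for entanglement-breaking channels. Let $\mu'=\mu/(\mu-1)$. For a continuous function $\phi\ge0$ of compact support, the dual form of Eq.~(\ref{eq:norm}) is
\begin{equation}
\label{eq:dual}
\Big\|\int\frac{d^2z}{\pi}\phi(z)\ket z\bra z\Big\|_{\mu'}\le C\|\phi\| .
\end{equation}
Let $\hat X\ge0$ be an operator of finite rank on $N$ modes, and let $\hat X_z=\bra z\hat X\ket z$ be its partial expectation value in the first mode. Choose finitely many points $z_j$ and weights $\phi_j\ge0$. There are positive operators $\hat Y_j$ of finite rank with $\Tr\hat Y_j^{\mu'}=1$ and $\Tr\hat X_{z_j}\hat Y_j=\|\hat X_{z_j}\|_\mu$. Define
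\begin{equation}
\hat W=\sum_j\phi_j\ket{z_j}\bra{z_j}\otimes\hat Y_j,\qquad
\Gamma_{jl}=\sqrt{\phi_j\phi_l}\,\langle z_j|z_l\rangle,\qquad
\hat Y=\bigoplus_j\hat Y_j .
\end{equation}
The nonzero eigenvalues of $\hat W$ are those of $\hat Y^{1/2}(\Gamma\otimes\hat1)\hat Y^{1/2}$. The Lieb-Thirring inequality $\Tr(Y^{1/2}HY^{1/2})^{\mu'}\le\Tr Y^{\mu'}H^{\mu'}$ for positive matrices therefore gives
\begin{equation}
\Tr\hat W^{\mu'}\le\sum_j(\Gamma^{\mu'})_{jj}\Tr\hat Y_j^{\mu'}=\Tr\Gamma^{\mu'} .
\end{equation}
Since $\Gamma$ has the same nonzero eigenvalues as $\sum_j\phi_j\ket{z_j}\bra{z_j}$, H\"older's inequality yields
\begin{equation}
\sum_j\phi_j\|\hat X_{z_j}\|_\mu=\Tr\hat X\hat W\le\|\hat X\|_\mu\,\Big\|\sum_j\phi_j\ket{z_j}\bra{z_j}\Big\|_{\mu'} .
\end{equation}
Both $\hat X_z$ and $\ket z\bra z$ are continuous in trace norm, so Riemann sums may be replaced by integrals. Using Eq.~(\ref{eq:dual}) and taking the supremum over $\|\phi\|=1$, one finds $\int\|\hat X_z\|_\mu^2\,d^2z/\pi\le C^2\|\hat X\|_\mu^2$. Since $\|Q_X\|^2=\int\|Q_{X_z}\|^2d^2z/\pi$, induction on $N$ gives
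\begin{equation}
\label{eq:tensor}
\|Q_X\|\le C^N\|\hat X\|_\mu .
\end{equation}
The restriction to finite rank is removed by monotone convergence.

Equations (\ref{eq:cs}) and (\ref{eq:tensor}), followed by the reverse Minkowski inequality for the exponent $\mu/2<1$, now give
\begin{equation}
PF\le g^{-N}C^{2N}\sum_i\Big(\sum_ns_{i,n}^\mu\Big)^{2/\mu}
\le g^{-N}C^{2N}\Big(\sum_n(Pr_n)^{\mu/2}\Big)^{2/\mu}.
\end{equation}
Let $p_n$ denote the ordered Schmidt probabilities of all $N$ copies. By concavity,
\begin{equation}
(Pr_n)^{\mu/2}\le\Big(1-\frac\mu2\Big)p_n^{\mu/2}+\frac\mu2\,p_n^{\mu/2-1}Pr_n .
\end{equation}
The weights $p_n^{\mu/2-1}$ are nondecreasing, so Eq.~(\ref{eq:weights}) shows that
\begin{equation}
\sum_n(Pr_n)^{\mu/2}\le\sum_np_n^{\mu/2}=\left[\frac{(1-q^2)^{\mu/2}}{1-q^\mu}\right]^N .
\end{equation}
With Eq.~(\ref{eq:C}), the exponent $\mu$ cancels, and the result is
\begin{equation}
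\label{eq:multi}
PF\le\left(\sqrt{1+\lambda}\;\frac{1+q}{2}\right)^N .
\end{equation}
For $P=1$ and $\lambda\to0$, teleporting each mode separately is therefore optimal for every $N$. Schatten norms of Schmidt coefficients also underlie the bounds of Ref.~\cite{Gao26}. Those involve R\'enyi entropies of order above one, while the order here is $\mu/2<1$.

It is essential that the copies have equal squeezing. Consider two modes with $0<q_2<q_1<1$, so that the Schmidt amplitudes are $c_{nm}\propto q_1^nq_2^m$ and the standard fidelity is $c\cdot b$ with $b=(M\otimes M)c$. By Eq.~(\ref{eq:Mq}), $b_{nm}\propto(2-q_1)^{-n}(2-q_2)^{-m}$. The exponent (\ref{eq:mu}) increases strictly with $q$, since $\ln(2-q)/(1-q)$ increases and $\ln(1/q)/(1-q)$ decreases. There are thus positive integers $n$ and $m$ with
\begin{equation}
\frac{\ln(2-q_2)}{\ln(2-q_1)}<\frac nm<\frac{\ln q_2}{\ln q_1},
\end{equation}
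which means that $c_{n0}>c_{0m}$ and $b_{n0}<b_{0m}$. Let both parties exchange the number states $\ket{n,0}$ and $\ket{0,m}$ before teleporting. Since $M\otimes M\ge0$, the fidelity increases by at least $2(c_{n0}-c_{0m})(b_{0m}-b_{n0})>0$.

\section{Verification of the Schmidt number}
\label{sec:bench}

An operation has Schmidt number at most $k$ if it can be described by transfer operators of rank at most $k$. A measured fidelity above the maximum for such operations verifies the transfer of coherence in more than $k$ dimensions. Namiki \cite{Nam16} expressed this benchmark as a maximum over an infinite family of matrices. From numerical results, he conjectured that, for all $k$, $\eta$, and $\lambda$, it is equal to the largest eigenvalue $\Lambda_k(g)$ of the single matrix
\begin{equation}
\label{eq:Mg}
\binom{m+n}{n}\frac{g^{m+n}}{(1+g^2)^{m+n+1}},\qquad 0\le m,n<k .
\end{equation}
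For $g\ne1$, the bound (\ref{eq:cs}) is too weak to prove this, but Eq.~(\ref{eq:rearr}) can be applied in a different way.

The matrix (\ref{eq:Mg}) is similar, through $\operatorname{diag}(g^m)$, to the leading $k\times k$ block $K^{(k)}$ of $K$. By the Perron-Frobenius theorem, there is a positive vector $x$ with $x^TK^{(k)}=\Lambda_k(g)x^T$. This vector is nonincreasing. Indeed, column $n$ of $K$ is the distribution of a sum of $n+1$ independent geometric variables, so $\sum_{m\le j}K_{mn}$ decreases with $n$ for every $j$. Multiplication by $K^{(k)}$ from the right thus preserves nonnegative nonincreasing row vectors, and $x$ is the limit of the normalized iterates of $(1,\dots,1)$.

For any $\hat L=\sum_{n<k}s_n\ket{u_n}\bra{v_n}$ with orthonormal $\ket{u_n}$ and orthonormal $\ket{v_n}$, define
\begin{equation}
S_{mn}=\int\frac{d^2z}{\pi}|\langle gz|u_m\rangle|^2\,|\langle z|v_n\rangle|^2 .
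\end{equation}
All entries are positive, since the integrand has only isolated zeros. Hence $Sy=\rho y$ for some positive vector $y$ and some $\rho>0$. The Cauchy-Schwarz inequality and the inequality of arithmetic and geometric means give
\begin{align}
\int\frac{d^2z}{\pi}|\bra{gz}\hat L\ket z|^2
&\le\sum_{m,n}s_ms_n\sqrt{S_{mn}S_{nm}}\nonumber\\
&\le\frac12\sum_{m,n}\Big(s_m^2S_{mn}\frac{y_n}{y_m}+s_n^2S_{nm}\frac{y_m}{y_n}\Big)=\rho\sum_ns_n^2 .
\end{align}
The order of the $s_n$ plays no role here, so the indices may be relabeled to make $y$ nonincreasing. Equation (\ref{eq:rearr}) for $\hat X=\sum_mx_m\ket{u_m}\bra{u_m}$ and $\hat Y=\sum_ny_n\ket{v_n}\bra{v_n}$ then reads
\begin{equation}
\rho\,x^Ty=x^TSy\le x^TK^{(k)}y=\Lambda_k(g)\,x^Ty .
\end{equation}
Thus $\rho\le\Lambda_k(g)$. By Eq.~(\ref{eq:L}), every operation of Schmidt number at most $k$ satisfies
\begin{equation}
\label{eq:bench}
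F\le\Lambda_k\!\left(\sqrt{\frac{\eta}{1+\lambda}}\right),
\end{equation}
which proves the conjecture. As shown in Ref.~\cite{Nam16}, equality is attained by the filter $\hat T\propto\sum_{n<k}c_n(1+\lambda)^{n/2}\ket n\bra n$, where $c$ is the leading eigenvector of the matrix (\ref{eq:Mg}).

\section{Limits of postselection}

For the squeezed vacuum, Eq.~(\ref{eq:main}) tends to one as $P\to0$. The rate is governed by $\Lambda_k=\Lambda_k(1)$, the largest eigenvalue of the leading $k\times k$ block of $M$.

In terms of the Laguerre polynomials $\mathcal L_n$, one has $M_{mn}=\int_0^\infty e^{-2x}\mathcal L_m(x)\mathcal L_n(x)\,dx$, since both sides have the generating function $1/(2-a-b)$. These polynomials are an orthonormal basis for the weight $e^{-x}$. Therefore $M=e^{-J}$, where $J$ represents multiplication by $x$. For finite real sequences $c$, the recurrence relation gives
\begin{equation}
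E(c)=c^TJc=\sum_n(n+1)(c_n-c_{n+1})^2 .
\end{equation}
The minimum of $E$ over unit vectors supported on $n<k$ is the smallest zero $\xi_k$ of $\mathcal L_k$. It satisfies $k\xi_k\to j_0^2/4$, where $j_0\approx2.405$ is the first zero of the Bessel function of order zero \cite{Sze75}. Jensen's inequality gives $\Lambda_k\ge e^{-\xi_k}$.

For an upper bound, let $\Pi$ project onto $n<k$. Since $e^{-J}\le(1+J)^{-1}$,
\begin{equation}
\Lambda_k\le\|\Pi(1+J)^{-1}\Pi\|=\sup_c\frac{\|\Pi c\|^2}{\|c\|^2+E(c)} .
\end{equation}
Finite sequences suffice here, because polynomials are dense for the weight $(1+x)e^{-x}$. Let $\theta_n$ be equal to one for $n\le k$, fall linearly to zero at $n=k+l$, and vanish thereafter. From $\theta_nc_n-\theta_{n+1}c_{n+1}=\theta_{n+1}(c_n-c_{n+1})+(\theta_n-\theta_{n+1})c_n$, the triangle and Cauchy-Schwarz inequalities give
\begin{equation}
\xi_{k+l}\|\Pi c\|^2\le E(\theta c)\le\Big(1+\frac{k+l}{l^2}\Big)\Big(E(c)+\sum_{n\ge k}c_n^2\Big).
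\end{equation}
Consequently,
\begin{equation}
e^{-\xi_k}\le\Lambda_k\le\Big(1+\frac{l^2\,\xi_{k+l}}{l^2+k+l}\Big)^{-1}.
\end{equation}
The choice $l=\lceil k^{2/3}\rceil$ shows that $1-\Lambda_k\sim j_0^2/(4k)$ as $k\to\infty$.

Now write $P=q^{2\kappa}$, so that the constraints in Eq.~(\ref{eq:main}) become $t_k(r)\le q^{2(k-\kappa)}$. They are satisfied by every distribution on $n<\lfloor\kappa\rfloor$, including the nonincreasing one which attains $\Lambda_{\lfloor\kappa\rfloor}$. They also limit the weight at $n\ge\kappa+\sqrt\kappa$ to $q^{2\sqrt\kappa}$. Since $0\le M\le1$, the triangle inequality gives
\begin{equation}
\Lambda_{\lfloor\kappa\rfloor}\le F_{\rm opt}\le\Big(\Lambda_{\lceil\kappa+\sqrt\kappa\rceil}^{1/2}+q^{\sqrt\kappa}\Big)^2 .
\end{equation}
At fixed $q$, it follows that
\begin{equation}
\label{eq:log}
1-F_{\rm opt}\sim\frac{j_0^2}{2}\,\frac{\ln(1/q)}{\ln(1/P)}\qquad\text{as }P\to0 .
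\end{equation}
Asymptotically, halving the error requires squaring the success probability. For a completely unknown amplitude, neither photon subtraction nor noiseless amplification nor any other local filter can improve on this relation.

\section{Teleportation with prior information}

For $\lambda>0$, the standard protocol can be improved by displacing B by $h\beta$ instead of $\beta$. With a squeezed vacuum, the best gain $h$ and the resulting fidelity are \cite{Liu17}
\begin{equation}
\label{eq:gain}
h=\frac{1-q^2+q\lambda}{1-q^2+\lambda},\qquad
F_{\rm gain}=\frac{1-q^2+\lambda}{2-2q+\lambda}.
\end{equation}
This fidelity is optimal among all protocols for $q=0$ \cite{Ham05} and, by Eq.~(\ref{eq:bk}), among all deterministic ones for $\lambda\to0$. One might expect it to be optimal in general. The following construction shows that it is not.

Let $\hat V=\ket{0;0}\bra{1;1}+\ket{1;1}\bra{0;0}$ act on A and R. Before measuring $\beta$, the sender performs a measurement with two results, described by
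\begin{equation}
\hat E_\pm=\frac{1}{\sqrt2}\left[\hat1-(1-\cos\epsilon)\hat V^2\pm\sin\epsilon\;\hat V\right],
\qquad\hat E_+^2+\hat E_-^2=\hat1 .
\end{equation}
If the result is negative, the parties shift the phases of R and B by $\pi$. These shifts leave the squeezed vacuum unchanged and reverse the sign of $\hat V$. Both results therefore lead to the same state, $\sqrt2\,\hat E_+\ket\alpha\ket\Psi$. The standard protocol with gain $h$ follows, and no run is rejected.

The fidelity $F(\epsilon)$ is a trigonometric polynomial with $F(0)=F_{\rm gain}$. The measurement of $\beta$ projects A and R onto $\pi^{-1/2}\sum_n\hat D_A(\beta)\ket{n;n}$. With $\gamma=\alpha-h\beta$, the overlap of the output with $\ket\alpha$ is, up to a common phase, $\mathcal A_0+\epsilon\mathcal A_1+O(\epsilon^2)$, where
\begin{align}
\mathcal A_0&=\sqrt{\frac{1-q^2}{\pi}}\,e^{-(|\alpha|^2+|\beta|^2+|\gamma|^2)/2}\,e^{\beta^*\alpha+q\gamma^*(\alpha-\beta)},\nonumber\\
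\mathcal A_1&=\sqrt{\frac{1-q^2}{\pi}}\,e^{-(|\alpha|^2+|\beta|^2+|\gamma|^2)/2}\,\big(1-|\beta|^2+q\alpha\gamma^*\big).
\end{align}
Integrating $2\operatorname{Re}\mathcal A_0^*\mathcal A_1$ over $\beta$ and over the input distribution gives
\begin{equation}
F'(0)=\frac{2\lambda(1-q^2)}{\pi^2}\operatorname{Re}\int d^2\alpha\,d^2\beta\;e^{-v^\dagger Hv}\big(1-|\beta|^2+q\alpha\gamma^*\big),
\end{equation}
with $v=(\alpha,\beta)^T$ and
\begin{equation}
H=\begin{pmatrix}2+\lambda-q&\;-1-h+qh\\ q-h&\;1+h^2-qh\end{pmatrix}.
\end{equation}
Since $\mathcal A_0$ is bounded and $\mathcal A_1$ contains a decaying Gaussian factor, the Hermitian part of $H$ is positive definite. The Gaussian integral is then equal to $\pi^2/\Delta$ with $\Delta=\det H$, and the normalized moments of $v_jv_l^*$ are $(H^{-1})_{jl}$. The moment of $|\beta|^2$ is $(2+\lambda-q)/\Delta$, and that of $\alpha\gamma^*$ is $(1-h)(1-qh)/\Delta$. With $\Delta=2+\lambda-q+(h-q)[(1+\lambda)h-1]$, one finds
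\begin{equation}
F'(0)=\frac{2\lambda(1-q^2)}{\Delta^2}\Big\{(h-q)[(1+\lambda)h-1]+q(1-h)(1-qh)\Big\}.
\end{equation}
At the gain (\ref{eq:gain}), the two terms in braces have the same value $\delta$, and
\begin{equation}
F'(0)=\frac{4\lambda(1-q^2)\,\delta}{(2+\lambda-q+\delta)^2},\qquad
\delta=\frac{q\lambda(1-q)(1-q^2)(1-q+\lambda)}{(1-q^2+\lambda)^2}.
\end{equation}
This derivative is positive for all $\lambda>0$ and $0<q<1$, so a sufficiently small $\epsilon>0$ increases the fidelity. The deterministic optimum for the squeezed vacuum therefore satisfies
\begin{equation}
\label{eq:finite}
\frac{1-q^2+\lambda}{2-2q+\lambda}<F_\lambda(\Psi,1)\le\sqrt{1+\lambda}\;\frac{1+q}{2}.
\end{equation}

\section{Conclusions}

The singular values of the transfer operators limit the fidelity of any teleportation protocol, and they are in turn limited by the Schmidt coefficients of the resource. For a completely unknown coherent state, these two restrictions are the only ones. They determine the optimal fidelity for every pure resource and every success probability. In particular, the loss of fidelity described by the transfer operator of Ref.~\cite{Hof00} cannot be reduced by any deterministic use of the same squeezed vacuum, and the joint fidelity of several modes cannot be raised by processing identical copies collectively.

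A Gaussian input distribution of finite width changes this conclusion, since a non-Gaussian measurement then improves on the standard protocol at every level of squeezing. The exact deterministic optimum between the bounds of Eq.~(\ref{eq:finite}) has not been determined here, nor has the optimum for general mixed resources.

\end{document}
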